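\documentclass[11pt, a4paper, fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{An Explicit 180-Element Counterexample to the\\ Non-Cancelling Intersections Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Non-Cancelling Intersections (NCI) conjecture of Amarilli, Monet and Suciu~\cite{ams} asserts that disjoint unions and subset complements suffice to assemble the union of finitely many sets from those intersections that survive in the inclusion--exclusion formula. Wilhelm~\cite{wilhelm} refuted it by a probabilistic construction of a lattice with about $10^{15}$ elements. We give an explicit counterexample with $180$ elements, read off from the Hoffman--Singleton graph, and a proof that can be checked by hand. Its depth is $4$, which is the least possible. We also answer asymptotically Wilhelm's question of how many cancelling intersections must be admitted to make the conjecture true. There are lattices $P$ for which $(1-o(1))|P|$ of them are needed, so that using every intersection is asymptotically optimal. There are also lattices with at most $m$ non-cancelling intersections for which $2^{\Omega(m^{1/6})}$ cancelling ones are needed.
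\end{abstract}

\section{Introduction}\label{sec:introduction}

This note gives a small explicit counterexample to the Non-Cancelling Intersections (NCI) conjecture and then measures how badly the conjecture can fail. When equal intersections are collected in the inclusion--exclusion formula for a finite family of sets, some of them may receive the coefficient zero. Amarilli, Monet and Suciu~\cite{ams} conjectured that the union can always be assembled from the others by disjoint unions and subset complements. Wilhelm disproved this first for left-linear expressions~\cite{wilhelmleft} and then in general~\cite{wilhelm}. As reported in~\cite{wilhelm}, Walz found a general refutation independently.

The counterexample of~\cite{wilhelm} comes from a randomly marked affine plane. It has about $10^{15}$ elements and is, to our knowledge, the smallest known so far. That paper closes with two problems. The first asks for explicit and small counterexamples. The second asks how many cancelling elements an expression must use once they are permitted.

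We keep the lattice formulation of~\cite{wilhelmleft,wilhelm}, in which an expression for the union is called a winning dot-algebra tree, and we change two ingredients.

\begin{enumerate}[leftmargin=2em]
\item \textbf{The gadget.} In~\cite{wilhelmleft,wilhelm} a cancelling element is a line of the plane, padded with auxiliary elements until its M\"obius value vanishes. We take the vertices and edges of a graph as the first two levels of the lattice, and stars of the graph as the cancelling elements. A star is a tree, so its M\"obius value vanishes without padding. It also imposes a strong constraint: in every set that can be built, at most one edge of the star has a different membership status from the centre (Lemma~\ref{lem:star}).

\item \textbf{The descent.} In~\cite[Lemma~4.2]{wilhelm} one descends to a single node of medium size. We stop where half of the vertices are reached and keep the two children of that node as well. This splits the vertices into three parts, none larger than half, with few edges between the parts (Lemma~\ref{lem:split}). A graph with good expansion has no such split, so no random choice is needed.
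\end{enumerate}

Applied to a $37$-vertex subgraph of the Hoffman--Singleton graph, this gives our main result.

\begin{theorem}\label{thm:introSmall}
There is an explicit lattice with $180$ elements and depth $4$ that has no winning dot-algebra tree. It yields a family of $37$ sets, each of size at most $15$, that violates the NCI conjecture. Every lattice of depth at most $3$ has a winning dot-algebra tree.
\end{theorem}

Call a tree \emph{weak} if cancelling elements are also allowed at its leaves. Every lattice has a winning weak tree, obtained by using all of its elements other than the top. In the worst case this trivial solution is asymptotically optimal, which answers the quantitative part of the second problem to first order.

\begin{theorem}\label{thm:introAll}
There are arbitrarily large explicit lattices $P$ of depth $4$ for which every winning weak dot-algebra tree uses at least $|P|-25\,|P|^{19/20}$ distinct cancelling elements.
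\end{theorem}

One might still hope for an expression whose size is polynomial in the length of the inclusion--exclusion formula. This fails too.

\begin{theorem}\label{thm:introExp}
For infinitely many $m$ there is an explicit lattice with at most $m$ non-cancelling elements, all of M\"obius value $\pm1$ except the bottom, for which every winning weak dot-algebra tree uses at least $2^{m^{1/6}/6}$ distinct cancelling elements.
\end{theorem}

A family with $m$ non-cancelling intersections has at most $m$ maximal members, and these have at most $2^m$ intersections. So Theorem~\ref{thm:introExp} is best possible up to the exponent $1/6$. We determine neither the best exponent nor the exact size of the smallest counterexample.

\subsection*{Organization}

Sections~\ref{sec:preliminaries} and~\ref{sec:trees} fix the notation and define dot-algebra trees. Section~\ref{sec:stars} constructs the lattices, and Section~\ref{sec:constraints} proves the two lemmas described above. Section~\ref{sec:graph} supplies the graph, and Section~\ref{sec:main} proves Theorem~\ref{thm:introSmall}. Section~\ref{sec:many} proves Theorems~\ref{thm:introAll} and~\ref{thm:introExp}, and shows that linear operations of bounded arity do not rescue the conjecture either. Section~\ref{sec:open} states what remains open.

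\section{Preliminaries}\label{sec:preliminaries}

We speak of \emph{elements} of lattices, \emph{vertices} of graphs and \emph{nodes} of trees. The bracket $[\,\cdot\,]$ is $1$ if the statement inside it holds and $0$ otherwise.

\paragraph{Lattices.}
A lattice $P$ is always finite, with top $\top$ and bottom $\bot\ne\top$. The \emph{level} of an element is the length of a longest chain from it up to $\top$, and the \emph{depth} of $P$ is the level of $\bot$. The M\"obius function is defined by $\mu(\top)=1$ and $\mu(v)=-\sum_{w>v}\mu(w)$ for $v\neq\top$. We put
\[
\Omega:=P\setminus\{\top\},\qquad S_v:=\{w\in P: w\le v\}\quad(v\in\Omega).
\]
An element $v\in\Omega$ is \emph{cancelling} if $\mu(v)=0$ and \emph{non-cancelling} otherwise.

\paragraph{Coefficients.}
The matrix $([v\le w])_{v,w\in\Omega}$ is unitriangular in a suitable order, so the indicator functions $\one_{S_w}$ form a basis of $\RR^\Omega$. For $X\subseteq\Omega$ let $\delta_X(w)$ be the coefficient of $\one_{S_w}$ in $\one_X$. Thus
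\begin{equation}\label{eq:delta}
[\,v\in X\,]=\sum_{w\in\Omega,\ w\ge v}\delta_X(w)\qquad(v\in\Omega).
\end{equation}

\paragraph{Graphs.}
Graphs are finite and simple, and an edge is a set of two vertices. We write $N(a)$ for the set of neighbours of $a$, $e(A)$ for the number of edges inside $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. A graph is \emph{$C_4$-free} if any two distinct vertices have at most one common neighbour. In such a graph the edges inside $N(a)$ are pairwise disjoint.

\section{Dot-algebra trees}\label{sec:trees}

The following is \cite[Definition~3.1]{wilhelm}, extended to allow cancelling leaves.

\begin{definition}\label{def:tree}
A \emph{weak dot-algebra tree} (\emph{weak da-tree}) for $P$ is a finite rooted binary tree $D$ in which every node $u$ has a \emph{state} $X_u\subseteq\Omega$ and is of one of three kinds:
\begin{itemize}[leftmargin=2em]
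\item a leaf, with state $\emptyset$ or with state $S_v$ for some $v\in\Omega$; in the second case $D$ \emph{uses} $v$;
\item a $+$-node, whose children $u_1,u_2$ satisfy $X_{u_1}\cap X_{u_2}=\emptyset$ and $X_u=X_{u_1}\cup X_{u_2}$;
\item a $-$-node, whose children $u_1,u_2$ satisfy $X_{u_2}\subseteq X_{u_1}$ and $X_u=X_{u_1}\setminus X_{u_2}$.
\end{itemize}
It is a \emph{da-tree} if it uses no cancelling element, and it is \emph{winning} if its root has state $\Omega$.
\end{definition}

\begin{remark}\label{rem:family}
Suppose that every element of $P$ is a meet of level-$1$ elements, and consider the family of all $S_a$ with $a$ of level $1$. Its union is $\Omega$. Since $S_v\cap S_w=S_{v\wedge w}$, its intersections are the sets $S_v$, and $S_v$ has coefficient $-\mu(v)$ in the inclusion--exclusion formula. So the NCI conjecture holds for this family exactly if $P$ has a winning da-tree; see \cite[Remark~3.4]{wilhelm}.
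\end{remark}

\begin{lemma}\label{lem:trivial}
Every lattice has a winning weak da-tree. In particular, a lattice without cancelling elements has a winning da-tree.
\end{lemma}

\begin{proof}
Working upwards from $\bot$, obtain $\{v\}$ from $S_v$ by subtracting the sets $\{w\}$ with $w<v$. Then take the disjoint union of all these singletons.
\end{proof}

The next observation is the content of the signed leaf counts of \cite[Lemma~5.3]{wilhelm}. Its formulation in terms of a basis is attributed there to Walz.

\begin{lemma}\label{lem:support}
If $u$ is a node of a weak da-tree $D$ and $\delta_{X_u}(v)\ne0$, then $D$ uses $v$.
\end{lemma}

\begin{proof}
At an internal node we have $\one_{X_u}=\one_{X_{u_1}}\pm\one_{X_{u_2}}$. Hence $\one_{X_u}$ is a linear combination of the basis vectors $\one_{S_w}$ for which $D$ uses $w$.
\end{proof}

\section{Star lattices}\label{sec:stars}

In this section and the next, $G=(V,E)$ is a $C_4$-free graph with $|E|\ge|V|>0$.

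\begin{definition}\label{def:starLattice}
A \emph{star} with \emph{centre} $a$ is a set $\{a\}\cup B$, where $B\subseteq N(a)$ is an independent set with $|B|\ge2$. A \emph{star system} is a set $\cS$ of stars such that the intersection of any two members with the same centre either belongs to $\cS$ or has at most two vertices. The \emph{star lattice} of $G$ and $\cS$ is the family
\[
P(G,\cS):=\{\emptyset\}\cup\{\{a\}:a\in V\}\cup E\cup\cS\cup\{V\},
\]
ordered by \emph{reverse} inclusion. So $\top=\emptyset$ and $\bot=V$.
\end{definition}

A star $U$ contains exactly $|U|-1$ edges, all through its centre. Hence the centre is unique, a star contained in $U$ has the same centre as $U$, and $V$ is not a star.

\begin{lemma}\label{lem:lattice}
$P(G,\cS)$ is a lattice in which every element is a meet of level-$1$ elements. Its M\"obius function is $-1$ on singletons, $1$ on edges, $0$ on $\cS$, and $|V|-|E|-1\neq0$ on $\bot$. If $\cS\ne\emptyset$ and no member of $\cS$ contains another, then the depth is $4$.
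\end{lemma}

\begin{proof}
We check that the family is closed under intersection; as it contains $V$, it is then a lattice. Every subset of an edge is in the family, so only two stars $U,U'\in\cS$ need attention. If they have the same centre, then $U\cap U'$ is in $\cS$, is an edge, or consists of the centre alone. Suppose their centres $a,a'$ differ. If $a$ and $a'$ are not adjacent, then $U\cap U'$ consists of common neighbours of $a$ and $a'$, so it has at most one vertex. If they are adjacent, then $U\cap U'$ lies in the clique formed by $a$, $a'$ and their common neighbour, if there is one. Since $U$ contains no triangle, $U\cap U'$ is empty, a singleton or an edge.

The level-$1$ elements are the singletons, and each $U$ is the meet of the singletons it contains. The values of $\mu$ on singletons and edges are immediate. For $U\in\cS$, the smaller stars contribute nothing by induction on $|U|$, so
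\[
\mu(U)=-\bigl(1-|U|+(|U|-1)\bigr)=0 .
\]
In the same way $\mu(\bot)=-(1-|V|+|E|)$. Under the last hypothesis a longest chain consists of $\emptyset$, a singleton, an edge, a star and $V$.
\end{proof}

\section{Stars force a balanced split with few crossing edges}\label{sec:constraints}

Fix a star lattice $P(G,\cS)$. For $X\subseteq\Omega$ and $a\in V$ put
\begin{align*}
T_X&:=\{a\in V:\{a\}\in X\},\\
R_X(a)&:=\{b\in N(a):\text{exactly one of }\{a\}\text{ and }\{a,b\}\text{ lies in }X\}.
\end{align*}
Note that $R_{\Omega\setminus X}(a)=R_X(a)$.

\begin{lemma}\label{lem:star}
Let $X\subseteq\Omega$, and let $U=\{a\}\cup B\in\cS$ have centre $a$, with $B\subseteq N(a)$. Put $\sigma:=-1$ if $\{a\}\in X$ and $\sigma:=1$ otherwise. Then
\begin{equation}\label{eq:star}
[\,U\in X\,]=[\,\{a\}\in X\,]+\sigma\,|B\cap R_X(a)|+\sum_{U'\in\cS,\ U'\subseteq U}\delta_X(U').
\end{equation}
In particular, if $U$ contains no other member of $\cS$ and $\delta_X(U)=0$, then $|B\cap R_X(a)|\le1$.
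\end{lemma}

\begin{proof}
The elements of $\Omega$ contained in $U$ are $\{a\}$, the sets $\{b\}$ and $\{a,b\}$ for $b\in B$, and the stars in the sum. Applying \eqref{eq:delta} to $\{a\}$ and to $\{a,b\}$ gives $\delta_X(\{a\})=[\,\{a\}\in X\,]$ and
\[
\delta_X(\{b\})+\delta_X(\{a,b\})=[\,\{a,b\}\in X\,]-[\,\{a\}\in X\,]=\sigma\,[\,b\in R_X(a)\,].
\]
Now \eqref{eq:delta} applied to $U$ is \eqref{eq:star}. If the last sum vanishes, then $|B\cap R_X(a)|$ is the distance between two numbers in $\{0,1\}$.
\end{proof}

For a weak da-tree $D$ and $a\in V$ let
\[
k_D(a):=\max_u|R_{X_u}(a)|,
\]
where $u$ runs over the nodes of $D$. The next lemma refines \cite[Lemma~4.2]{wilhelm}. Passing to three balanced parts is a familiar step in lower bounds for branch-width~\cite{robertsonseymour}.

\begin{lemma}\label{lem:split}
Let $D$ be a winning weak da-tree for $P(G,\cS)$, and let $W\subseteq V$ with $|W|\ge3$. Then $W$ is the disjoint union of sets $A_1,A_2,A_3$ with $|A_i|\le|W|/2$ and
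\[
\sum_{i<j}e(A_i,A_j)\le\sum_{a\in W}k_D(a).
\]
\end{lemma}

\begin{proof}
Call a node $u$ \emph{heavy} if $|T_{X_u}\cap W|\ge|W|/2$. The root is heavy. No leaf is heavy, because a set $S_v$ contains at most one level-$1$ element. So there is a heavy internal node $u$ whose children $u_1,u_2$ are not heavy. It is a $+$-node, since otherwise $X_u\subseteq X_{u_1}$ would make $u_1$ heavy. Therefore
\[
Y_1:=X_{u_1},\qquad Y_2:=X_{u_2},\qquad Y_3:=\Omega\setminus X_u
\]
partition $\Omega$. The sets $A_i:=T_{Y_i}\cap W$ partition $W$ and have size at most $|W|/2$.

Let $\{a,b\}$ be an edge with $a\in A_i$, $b\in A_j$ and $i\ne j$. As an element of $\Omega$ it cannot lie in both $Y_i$ and $Y_j$, say $\{a,b\}\notin Y_i$. Then $b\in R_{Y_i}(a)$, and we charge the edge to $a$. A vertex $a\in A_i$ is charged at most $|R_{Y_i}(a)|$ times. This is at most $k_D(a)$, where for $i=3$ we use $R_{Y_3}(a)=R_{X_u}(a)$.
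\end{proof}

\section{A graph on 37 vertices with no such split}\label{sec:graph}

Let $H$ be the Hoffman--Singleton graph~\cite{hoffmansingleton}, in Robertson's description~\cite{robertson}. Its vertices are $\alpha_{h,j}$ and $\beta_{i,j}$ with $h,i,j\in\FF_5$, and its edges are
\[
\{\alpha_{h,j},\alpha_{h,j+1}\},\qquad\{\beta_{i,j},\beta_{i,j+2}\},\qquad\{\alpha_{h,j},\beta_{i,hi+j}\}.
\]
It is $7$-regular, with $50$ vertices and $175$ edges. We use its defining property: adjacent vertices have no common neighbour, and distinct non-adjacent vertices have exactly one.

\begin{lemma}\label{lem:sparse}
Every set $A$ of vertices of $H$ with $2\le|A|\le18$ satisfies $e(A)\le2|A|-3$.
\end{lemma}

\begin{proof}
Write $t:=|A|$ and $e:=e(A)$, and let $d_v:=|N(v)\cap A|$ for each vertex $v$ of $H$. Then
\[
\sum_v d_v=7t,\qquad\sum_{v\in A}d_v=2e,\qquad\sum_v d_v(d_v-1)=t(t-1)-2e,
\]
because the last sum counts each ordered pair of distinct non-adjacent vertices of $A$ once. The integers $y_v:=d_v-2\,[\,v\in A\,]$ therefore satisfy
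\[
\sum_v y_v=5t,\qquad\sum_v y_v^2=(t^2+6t-2e)-8e+4t=t^2+10t-10e.
\]
A product of two consecutive integers is non-negative. Summing $y_v(y_v-1)\ge0$ and $(y_v-1)(y_v-2)\ge0$ over the $50$ vertices gives
\[
10e\le t^2+5t\qquad\text{and}\qquad10e\le t^2-5t+100 .
\]
The first bound is less than $20t-20$ for $2\le t\le13$, and the second is less than $20t-20$ for $7\le t\le18$. By convexity it suffices to check the endpoints, where the inequalities read $14<20$, $234<240$, $114<120$ and $334<340$. Hence $e<2t-2$.
\end{proof}

Let $G_0$ be the graph obtained from $H$ by deleting the $13$ vertices
\[
\alpha_{0,j},\ \beta_{0,j}\quad(j\in\FF_5),\qquad\alpha_{1,0},\ \alpha_{1,1},\ \alpha_{1,2}.
\]
These vertices span $20$ edges: ten on two $5$-cycles, two on a path, and one from each of the eight $\alpha$-vertices to a vertex $\beta_{0,j}$. So $7\cdot13-20=71$ edges are lost, and $G_0$ has $37$ vertices and $104$ edges. It is $C_4$-free and has no triangle. All its degrees lie between $3$ and $6$, since every remaining vertex loses a neighbour $\alpha_{0,j}$ or $\beta_{0,j}$ and keeps at least three neighbours of the other letter.

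\begin{lemma}\label{lem:noSplit}
If the vertex set of $G_0$ is the disjoint union of sets $A_1,A_2,A_3$ of size at most $18$, then $\sum_{i<j}e(A_i,A_j)\ge38$.
\end{lemma}

\begin{proof}
The sizes add up to $37$, so no part is empty and at most one part is a single vertex. A single vertex spans $0=2\cdot1-2$ edges, and Lemma~\ref{lem:sparse} applies to the other parts. Hence
\[
e(A_1)+e(A_2)+e(A_3)\le2\cdot37-3-3-2=66 .
\]
At least $104-66=38$ edges remain.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $\cS_0$ consist of the $37$ sets $\{a\}\cup N(a)$ of $G_0$. They are stars, because $G_0$ has no triangle. Their centres are distinct, so they form a star system in which no member contains another. Put $P_0:=P(G_0,\cS_0)$. By Lemma~\ref{lem:lattice} this is a lattice of depth $4$ with the following elements.
\begin{center}
\begin{tabular}{l|ccccc}
 & $\top$ & singletons & edges & stars & $\bot$\\ \hline
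number & $1$ & $37$ & $104$ & $37$ & $1$\\
$\mu$ & $1$ & $-1$ & $1$ & $0$ & $-68$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
The $180$-element lattice $P_0$ has no winning da-tree.
\end{theorem}

\begin{proof}
Let $D$ be a winning da-tree for $P_0$. It uses no star, so by Lemma~\ref{lem:support} we have $\delta_{X_u}(U)=0$ for every node $u$ and every $U\in\cS_0$. Lemma~\ref{lem:star} with $B=N(a)$ gives $k_D(a)\le1$ for every vertex $a$. By Lemma~\ref{lem:split} the vertices of $G_0$ split into three parts of size at most $18$ with at most $37$ edges between the parts. This contradicts Lemma~\ref{lem:noSplit}.
\end{proof}

By Remark~\ref{rem:family}, the $37$ sets $S_{\{a\}}=\{U\in P_0:a\in U\}$ violate the NCI conjecture. Each consists of one singleton, at most six edges, at most seven stars and $\bot$, so it has at most $15$ elements.

To finish the proof of Theorem~\ref{thm:introSmall} we show that the depth cannot be lowered. A related positive result, for a single cancellation in the Boolean-lattice formulation of the conjecture, is proved in~\cite{ams}.

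\begin{proposition}\label{prop:depth}
Every lattice $P$ of depth at most $3$ has a winning da-tree.
\end{proposition}

\begin{proof}
An element $c\ne\bot$ of level $2$ that lies below exactly $j$ level-$1$ elements has $\mu(c)=j-1$. Suppose that $j=1$, and let $a$ be the level-$1$ element above $c$. Deleting $c$ leaves a lattice with the same M\"obius values. For non-cancelling $v$, the set $S_v$ contains $c$ exactly if it contains $a$. So a winning da-tree for the smaller lattice gives one for $P$, by adding $c$ to every state that contains $a$. We may thus assume that no element other than $\bot$ is cancelling. By Lemma~\ref{lem:trivial} we may also assume that $\mu(\bot)=0$.

Let $T$ be the set of atoms of $P$, and put $A:=\Omega\setminus(T\cup\{\bot\})$. Each $a\in A$ has level $1$, and $S_a=\{a,\bot\}\cup C_a$ with $\emptyset\ne C_a\subseteq T$. An atom $t$ has $S_t=\{t,\bot\}$ and $\mu(t)=|\{a\in A:t\in C_a\}|-1$. The equation $\mu(\bot)=0$ therefore reads
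\begin{equation}\label{eq:atoms}
\sum_{a\in A}(|C_a|-1)=|T|-1 .
\end{equation}

We claim that $A'\cup T'$ is the root state of a da-tree whenever $A'\subseteq A$, $T'\subseteq T$ and $|T'|=\sum_{a\in A'}(|C_a|-1)$. For a given $A'$ it is enough to prove this for one set $T'$: adding $S_{t'}$ and then subtracting $S_t$ exchanges any $t\in T'$ for any $t'\in T\setminus T'$. The claim is trivial for $A'=\emptyset$. Suppose it holds for $A'$, and let $a\in A\setminus A'$. By \eqref{eq:atoms} we have $|T'|\le|T|-|C_a|$, so we can choose $T'$ disjoint from $C_a$. Adding $S_a$ and subtracting $S_t$ for one $t\in C_a$ proves the claim for $A'\cup\{a\}$.

For $A'=A$ we obtain $A\cup(T\setminus\{t\})$ for some atom $t$. Adding $S_t$ gives $\Omega$.
\end{proof}

\section{Lattices that need many cancelling elements}\label{sec:many}

For a prime power $q\ge3$ let $G_q$ be the graph on $V=\FF_q^2$ in which distinct vertices $(x,y)$ and $(x',y')$ are adjacent if $y+y'=xx'$. This is an affine version of the polarity graph of~\cite{brown,ers}. For $a=(x,y)$ put
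\[
N^*(a):=\{(x',xx'-y):x'\in\FF_q\},
\]
so that $|N^*(a)|=q$ and $N(a)=N^*(a)\setminus\{a\}$. For $a\ne a'$ the sets $N^*(a)$ and $N^*(a')$ share one vertex if the first coordinates of $a$ and $a'$ differ, and none otherwise. Hence $G_q$ is $C_4$-free, and $q^2\le|E|\le q^3/2$. A star lattice of $G_q$ thus has at most $q^2+q^3/2+2\le q^3$ elements outside $\cS$.

The first part of the next lemma is the expander mixing lemma~\cite{alonchung} for this graph.

\begin{lemma}\label{lem:mixing}
Disjoint sets $A,B$ of vertices of $G_q$ satisfy
\begin{equation}\label{eq:mixing}
e(A,B)\ge\frac{|A||B|}{q}-\sqrt{q\,|A||B|}.
\end{equation}
If $D$ is a winning weak da-tree for a star lattice of $G_q$, and $W\subseteq V$ with $|W|\ge3$, then
\begin{equation}\label{eq:largeK}
\max_{a\in W}k_D(a)\ge\frac{|W|}{4q}-\sqrt q .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $M=([\,b\in N^*(a)\,])_{a,b\in V}$ is symmetric with row sums $q$. We have $M^2=qI+J-K$, where $J$ is the all-ones matrix and $K$ is block diagonal, with one all-ones block for each value of the first coordinate. As $K$ is positive semidefinite, $\|Mf\|\le\sqrt q\,\|f\|$ for every $f$ orthogonal to the constants. Let $f_A$ and $f_B$ be the components of $\one_A$ and $\one_B$ orthogonal to the constants. Then $e(A,B)=|A||B|/q+\langle f_A,Mf_B\rangle$, and \eqref{eq:mixing} follows by Cauchy--Schwarz.

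Take $A_1,A_2,A_3$ from Lemma~\ref{lem:split}. Since $\sum_i|A_i|^2\le|W|^2/2$, we have $\sum_{i<j}|A_i||A_j|\ge|W|^2/4$. Also $\sum_{i<j}\sqrt{|A_i||A_j|}\le|W|$. So \eqref{eq:mixing} gives
\[
\sum_{a\in W}k_D(a)\ge\frac{|W|^2}{4q}-\sqrt q\,|W| .\qedhere
\]
\end{proof}

For Theorem~\ref{thm:introAll} we cover each neighbourhood by many small stars, chosen so that a large set $R_X(a)$ meets almost all of them at least twice.

\begin{proof}[Proof of Theorem~\ref{thm:introAll}]
Let $r\ge4$ be a prime power and put $q:=r^3$. The first coordinate identifies each $N^*(a)$ with $\FF_q$, which is a three-dimensional affine space over $\FF_r$. This space has $\Lambda:=r^4+r^3+r^2\le2r^4$ lines, each with $r$ points. Call a line $\ell\subseteq N^*(a)$ \emph{good} for $a$ if it avoids $a$ and is independent in $G_q$. At most $r^2+r+1$ lines contain $a$. At most $q/2$ further lines contain an edge, because the edges inside $N(a)$ are disjoint. So at most $r^3$ lines fail to be good.

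Let $\cS$ consist of all stars $\{a\}\cup\ell$ with $\ell$ good for $a$. Two lines share at most one point, so $\cS$ is a star system. Its members all have the same size, so $P:=P(G_q,\cS)$ has depth $4$. Moreover $|P|\ge|\cS|\ge q^2r^4=r^{10}$.

Let $D$ be a winning weak da-tree for $P$, and put $W:=\{a:k_D(a)<r^{5/2}\}$. By \eqref{eq:largeK}, or trivially if $|W|\le2$,
\[
|W|\le4q\,(r^{5/2}+r^{3/2})\le8r^{11/2}.
\]
For $a\notin W$ choose a node $u$ such that $R:=R_{X_u}(a)$ has at least $r^{5/2}$ elements. Let $\ell$ be a uniformly random line of $N^*(a)$, and put $Z:=|\ell\cap R|$. Then $Z$ has mean $\lambda:=|R|/r^2\ge\sqrt r\ge2$. Any two points lie on exactly one line, so
\[
\mathbb E\,[Z(Z-1)]=|R|(|R|-1)\,\frac{r(r-1)}{q(q-1)}\le\lambda^2 .
\]
The variance of $Z$ is therefore at most $\lambda$, and Chebyshev's inequality gives
\[
\Pr[Z\le1]\le\frac{\lambda}{(\lambda-1)^2}\le\frac4\lambda\le\frac{4}{\sqrt r}.
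\]
If $\ell$ is good and $|\ell\cap R|\ge2$, then $D$ uses $\{a\}\cup\ell$, by Lemmas~\ref{lem:star} and~\ref{lem:support}. So the number of members of $\cS$ that $D$ does not use is at most
\[
\Lambda\Bigl(|W|+\frac{4q^2}{\sqrt r}\Bigr)\le2r^4\cdot12\,r^{11/2}=24\,r^{19/2}.
\]
At most $q^3=r^9$ elements of $P$ lie outside $\cS$. Hence all but at most $25\,r^{19/2}\le25\,|P|^{19/20}$ elements of $P$ are cancelling and used by $D$.
\end{proof}

For Theorem~\ref{thm:introExp} we take all stars. We need the following theorem of Nisan and Szegedy~\cite{nisanszegedy}: if $g\colon\{0,1\}^t\to\{0,1\}$ differs from $g(0)$ at each of the $t$ unit vectors, then the real multilinear polynomial of $g$ has degree at least $\sqrt{t/2}$. The passage from large degree to many monomials is due to Knop, Lovett, McGuire and Yuan~\cite{klmy}, who bound monotone block sensitivity in terms of sparsity. We include the short argument.

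\begin{proof}[Proof of Theorem~\ref{thm:introExp}]
Let $q$ be a large prime power and let $\cS$ be the set of all stars of $G_q$. This is a star system, and $P(G_q,\cS)$ has at most $m:=q^3$ non-cancelling elements, with M\"obius values as in Lemma~\ref{lem:lattice}.

Let $D$ be a winning weak da-tree. By \eqref{eq:largeK} with $W=V$, there are a vertex $a$ and a state $X$ of $D$ with $|R_X(a)|\ge q/4-\sqrt q$. The edges inside $R_X(a)$ are disjoint, so $R_X(a)$ contains an independent set $I$ of even size $2t$, where
\[
t\ge\frac q{16}-\frac{\sqrt q}{4}-1 .
\]
For large $q$ this gives $d:=\sqrt{t/2}\ge\sqrt q/6>1$.

For $B\subseteq I$ put $g(B):=[\,\{a\}\cup B\in X\,]$. With $\sigma$ as in Lemma~\ref{lem:star},
\[
g(B)=g(\emptyset)+\sigma|B|+\sum_{B'\subseteq B,\ |B'|\ge2}\delta_X(\{a\}\cup B').
\]
This is \eqref{eq:star} if $|B|\ge2$, and it follows from $I\subseteq R_X(a)$ if $|B|\le1$. So for $|B'|\ge2$ the coefficient of the monomial $B'$ in the multilinear polynomial of $g$ is $\delta_X(\{a\}\cup B')$.

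Let $\mathcal B$ be the family of all $B'\subseteq I$ with $|B'|\ge d$ and $\delta_X(\{a\}\cup B')\ne0$. The function $g$ differs from $g(\emptyset)$ at every singleton. Applying the theorem of Nisan and Szegedy to its restrictions, we see that every $t$-element subset of $I$ contains a member of $\mathcal B$. A fixed $B'\in\mathcal B$ lies in a uniformly random $t$-element subset of $I$ with probability at most $2^{-|B'|}\le2^{-d}$. Hence
\[
|\mathcal B|\ge2^d\ge2^{\sqrt q/6}=2^{m^{1/6}/6}.
\]
By Lemma~\ref{lem:support}, $D$ uses the cancelling element $\{a\}\cup B'$ for every $B'\in\mathcal B$.
\end{proof}

Instead of admitting more leaves, one could try to repair the conjecture by admitting more operations. Disjoint union and subset complement each form a linear combination of two indicator functions. No bounded number of terms is enough.

\begin{proposition}\label{prop:arity}
For every $k\ge1$ there is a lattice of depth $4$ in which $\Omega$ cannot be obtained from the sets $S_v$ with $\mu(v)\ne0$ by steps of the following kind: form a set whose indicator function is a real linear combination of the indicator functions of at most $k$ sets already obtained.
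\end{proposition}

\begin{proof}
Take a prime power $q\ge16k$, and let $\cS$ be the set of all three-vertex stars of $G_q$. Every obtainable set $X$ has $\delta_X=0$ on $\cS$. Among any three neighbours of a vertex $a$ two are non-adjacent, so Lemma~\ref{lem:star} gives $|R_X(a)|\le2$.

For every edge $\{a,b\}$ between $T_X$ and its complement we have $b\in R_X(a)$ or $a\in R_X(b)$. So there are at most $2q^2$ such edges. With $z:=|T_X|(q^2-|T_X|)/q^3$, inequality \eqref{eq:mixing} gives $z-\sqrt z\le2$, that is, $z\le4$. Consequently $|T_X|\le q^2/2$ implies $|T_X|\le8q$.

Initially $|T_X|\le1$. A set $X$ formed from $k$ sets is contained in their union. If each of them satisfies the bound $8q$, then $|T_X|\le8kq\le q^2/2$, and hence $|T_X|\le8q$ again. Since $|T_\Omega|=q^2>8q$, the set $\Omega$ is never reached.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}[leftmargin=2em]
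\item \textbf{The smallest counterexample.} Theorem~\ref{thm:introSmall} settles the minimum depth, but it gives only upper bounds for the number of elements and the number of sets. We do not claim that $180$ and $37$ are optimal. Lemma~\ref{lem:split} counts the crossing edges and ignores where they lie, so a finer argument may apply to smaller graphs.
\item \textbf{The exponent.} What is the supremum of all $\gamma$ such that, for infinitely many $m$, some lattice with at most $m$ non-cancelling elements needs $2^{m^{\gamma}}$ cancelling ones? By Theorem~\ref{thm:introExp} it lies between $1/6$ and $1$.
\end{enumerate}

\end{document}
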